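\documentclass[10pt,reqno]{amsart}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Iso}{\operatorname{Iso}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Isospectral convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hilbert--Brunn--Minkowski operator attaches to a convex body a spectrum that is invariant under linear maps. We show that in no dimension $n\ge2$ does this spectrum determine the body: there are infinite-parameter isospectral families of origin-symmetric, uniformly convex bodies. For smooth planar bodies we solve the inverse problem completely. We describe every isospectral class, identify the bodies that are determined by their spectrum, and deform all others by an explicit Darboux transformation. Central symmetry and the volume product turn out to be spectral invariants in the plane. For $n\ge3$ our examples have $C^{1,1}$ boundary, and the smooth case is left open.
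\end{abstract}

\maketitle

\section{Introduction}

Hilbert's proof of the Brunn--Minkowski inequality rests on a spectral gap for an elliptic operator associated with a convex body \cite[\S52]{BF}. Kolesnikov and Milman \cite{KM} normalized this operator so that its spectrum is invariant under $GL_n(\R)$. They showed that the local form of the logarithmic Brunn--Minkowski conjecture is a lower bound for its first nonzero even eigenvalue. Milman \cite{M1} then identified the operator with the Laplacian of centro-affine geometry. More recently a proof of the conjecture has been announced \cite{OAI}, and Hu and Ivaki \cite{HI} have developed the theory for polytopes.

This work is concerned mainly with the bottom of the spectrum. The whole spectrum is a sequence of linear invariants of the body, which raises Kac's question \cite{Kac}: \emph{does it determine the body up to a linear map?} We have not seen the question posed in print for this operator. The one result we know that bears on it is positive. By Milman's sharp upper bound for the first nonzero even eigenvalue \cite{M2}, ellipsoids are determined by their spectrum among smooth, positively curved, origin-symmetric bodies.

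We begin by fixing the class of bodies and the operator.

\begin{definition}\label{def:op}
Let $K\subset\R^n$ be a convex body with the origin in its interior. Let $\|\cdot\|_K$ be its gauge, and put $F=F_K=\frac12\|\cdot\|_K^2$.
\begin{itemize}
\item[(i)] We write $K\in\cK^n$ if $\nabla F$ is Lipschitz and $\nabla^2F\ge cI$ almost everywhere, for some $c>0$. We call $K\in\cK^n$ \emph{smooth} if $\partial K$ is $C^\infty$. Its curvature is then positive.
\item[(ii)] The \emph{Hilbert--Brunn--Minkowski operator} $-\Delta_K$ is the self-adjoint operator, on $0$-homogeneous functions with norm $\|f\|^2=\int_Kf^2\,dx$, defined by the form
\[
\cE_K(f)=\int_K 2F\,\bigl\langle(\nabla^2F)^{-1}\nabla f,\nabla f\bigr\rangle\,dx,\qquad f|_{S^{n-1}}\in H^1(S^{n-1}).
\]
\item[(iii)] Two bodies are \emph{isospectral} if their operators have the same eigenvalues with the same multiplicities. They are \emph{equivalent} if one is the image of the other under an element of $GL_n(\R)$.
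\end{itemize}
\end{definition}

\begin{remark}
The form $\cE_K$ is comparable to the Dirichlet form of the round sphere, so the spectrum is discrete. A linear change of variables shows that equivalent bodies are isospectral. For smooth $K$, the operator $\Delta_K$ is the one in \cite{M1}, written on $\partial K$. It is $n-1$ times the operator $L_K$ of \cite{KM}.
\end{remark}

Our first result answers the question negatively in every dimension. We write $K^\circ$ for the polar body, $|K|\,|K^\circ|$ for the volume product, and $\T^\infty$ for a countable product of circles.

\begin{thm}\label{thm:main}
For every $n\ge2$ there is a continuous family $\{K_\theta\}_{\theta\in\T^\infty}$ of origin-symmetric bodies in $\cK^n$, all with the same spectrum and the same volume product, in which each equivalence class occurs only finitely many times. For $n=2$ the bodies are smooth.
\end{thm}

In the plane we can say exactly which bodies are determined by their spectrum. Parametrize $\partial K$ by centro-affine arclength as $\gamma(s)$, and set
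\[
\omega=\det(\gamma,\gamma'),\qquad q=(\sqrt\omega)''/\sqrt\omega .
\]
In Section \ref{sec:darboux} we construct bodies $K_\kappa$, $\kappa>0$, isospectral to $K$, by moving each boundary point a prescribed distance along its tangent line.

\begin{thm}\label{thm:plane}
For a smooth body $K\in\cK^2$ the following are equivalent.
\begin{itemize}
\item[(i)] Every smooth planar body isospectral to $K$ is equivalent to $K$.
\item[(ii)] $K_\kappa$ is equivalent to $K$ for some sequence $\kappa\to\infty$.
\item[(iii)] $q'''=6qq'+cq'$ for some constant $c$.
\item[(iv)] The Hill operator $-d^2/ds^2+q$ has at most one open gap.
\end{itemize}
\end{thm}

The proofs have four steps. Section \ref{sec:dict} puts the equivalence classes of smooth planar bodies in bijection with the Hill operators whose second gap is closed, suitably normalized. Section \ref{sec:darboux} factors the Hill operator, exchanges the factors, and realizes the result as a convex body. Section \ref{sec:class} describes all isospectral classes in the plane (Theorem \ref{thm:class}). Section \ref{sec:high} passes to higher dimensions by separation of variables.

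The analytic tools are classical. Exchanging first order factors goes back to Darboux and Crum; see \cite{Deift}. The isospectral sets of Hill operators were determined by McKean, van Moerbeke and Trubowitz \cite{MvM,MT}. Links between centro-affine curves and integrable equations are also well known \cite{Pinkall,CQ,Tab}. The flows and B\"acklund transformations of \cite{Pinkall,Tab} preserve a different spectrum, that of the Hill operator in the area parametrization. The spectral problem here is of the string type that underlies the Camassa--Holm equation \cite{CM}, whose B\"acklund transformations were studied by Schiff \cite{Schiff}. Our contribution is to realize these structures within convex bodies and to deduce the inverse spectral theory of $\Delta_K$.

\section{Preliminaries and definitions}

\subsection{The centro-affine metric}
Let $K$ be smooth. The \emph{centro-affine metric} $g_K$ is the restriction of $\nabla^2F$ to the tangent spaces of $\partial K$. Write $x=rp$ with $r=\|x\|_K$ and $p\in\partial K$. Euler's identities $\nabla^2F\,x=\nabla F$ and $\langle\nabla F,x\rangle=2F$ give
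\begin{equation}\label{eq:cone}
\nabla^2F=dr^2+r^2g_K,\qquad dx=r^{n-1}\,dr\,d\mu_K ,
\end{equation}
where $\mu_K$ is $n$ times the cone-volume measure on $\partial K$. Therefore, up to a common factor $1/n$,
\begin{equation}\label{eq:form}
\|f\|^2=\int_{\partial K}f^2\,d\mu_K,\qquad \cE_K(f)=\int_{\partial K}|df|^2_{g_K}\,d\mu_K .
\end{equation}
For a general $K\in\cK^n$ the same formulas hold on the part of $\partial K$ where it is smooth.

\subsection{Hill operators}
Let $q\in C^\infty(\R/L\Z)$ be real and let $H_q=-d^2/ds^2+q$. Let $D(E)$ be the trace of the monodromy matrix of $H_qu=Eu$ over a period $L$. The zeros of $D^2-4$, with multiplicity, are
\[
E_0<E_1^-\le E_1^+<E_2^-\le E_2^+<\cdots .
\]
The eigenvalues on $\R/L\Z$ are $E_0,E_2^\pm,E_4^\pm,\dots$, and they are the zeros of $D-2$. The odd indices give the antiperiodic eigenvalues. The $k$-th gap is \emph{open} if $E_k^-<E_k^+$.

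We use the following standard facts \cite{MW,Eastham}.
\begin{itemize}
\item The ground state is simple and positive. An eigenfunction for $E_k^\pm$ has exactly $k$ zeros per period.
\item The $k$-th Dirichlet eigenvalue $\mu_k$ on $[0,L]$ is the only one in $[E_k^-,E_k^+]$.
\item For $E<E_0$ there is, up to scale, one solution with $u(s+L)=\rho u(s)$ and $\rho>1$, and it has no zeros.
\item $E_k^\pm\sim(\pi k/L)^2$ as $k\to\infty$. The function $D$ is entire of order $1/2$, and $D(E)\sim e^{L\sqrt{-E}}$ as $E\to-\infty$.
\end{itemize}
We also need four deeper results. Let $\Iso(q)$ be the set of real smooth $L$-periodic potentials with the same $D$ as $q$, in the $C^\infty$ topology.
\begin{itemize}
\item[(H1)] $\Iso(q)$ is homeomorphic to a product of circles, one for each open gap \cite{MvM,MT}. The $k$-th circle consists of two copies of $[E_k^-,E_k^+]$ joined at their endpoints, and the $k$-th coordinate is $\mu_k$ together with a sign.
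\item[(H2)] All gaps of odd index are closed if and only if $q$ has period $L/2$ \cite{Borg}.
\item[(H3)] If only finitely many gaps are open, then $q$ is real analytic \cite{Tr}.
\item[(H4)] If $q'''=6qq'+cq'$, then at most one gap is open \cite{Nov,Lax}.
\end{itemize}

\section{Planar convex bodies and Hill operators}\label{sec:dict}

Let $K\in\cK^2$ be smooth. Parametrize $\partial K$ counterclockwise by $g_K$-arclength, as $\gamma:\R/L\Z\to\R^2$. Put
\[
\omega=\det(\gamma,\gamma')>0,\qquad b=\omega'/\omega,\qquad \psi=\sqrt\omega,\qquad q=\psi''/\psi .
\]
Then $d\mu_K=\omega\,ds$. By \eqref{eq:form}, $-\Delta_Kf=-(\omega f')'/\omega$. The map $f\mapsto\psi f$ is thus a unitary equivalence between $-\Delta_K$ and $H_q$ on $\R/L\Z$.

\begin{definition}
A pair $(L,q)$ is \emph{admissible} if $E_0=0$ and $E_2^-=E_2^+=1$.
\end{definition}

\begin{thm}\label{thm:dict}
The map $K\mapsto(L,q)$ is a bijection from the equivalence classes of smooth bodies in $\cK^2$ onto the admissible pairs, taken modulo the substitutions $s\mapsto\pm s+c$.
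\end{thm}

The proof uses two lemmas.

\begin{lem}\label{lem:convex}
The curve $\gamma$ satisfies
\begin{equation}\label{eq:gamma}
\gamma''=b\gamma'-\gamma .
\end{equation}
Conversely, let a smooth curve $\gamma:\R/L\Z\to\R^2$ satisfy \eqref{eq:gamma} for some function $b$. Suppose that $\det(\gamma,\gamma')>0$ and that $\gamma$ winds once around the origin. Then $\gamma$ bounds a smooth body in $\cK^2$, and $s$ is its centro-affine arclength.
\end{lem}

\begin{proof}
For any counterclockwise parametrization of $\partial K$, write $\gamma''=b\gamma'-a\gamma$. Differentiating $\det(\gamma,\gamma')$ shows that $b$ is its logarithmic derivative. Differentiating $F(\gamma)=\frac12$ twice gives
\[
g_K(\gamma',\gamma')=-\langle\nabla F,\gamma''\rangle=a .
\]
So $s$ is centro-affine arclength exactly when $a=1$.

For the converse, the polar angle of $\gamma$ increases strictly, by $2\pi$ in total. Hence $\gamma$ is a simple closed curve surrounding the origin. Its curvature is positive, because $\det(\gamma',\gamma'')=\det(\gamma,\gamma')$. It therefore bounds a smooth body in $\cK^2$.
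\end{proof}

\begin{lem}\label{lem:polar}
Let $J(x_1,x_2)=(x_2,-x_1)$ and $\eta=J\gamma'/\omega$. Then $\eta$ parametrizes $\partial K^\circ$ by centro-affine arclength, and
\begin{equation}\label{eq:eta}
\eta''=-b\eta'-\eta,\qquad \det(\eta,\eta')=1/\omega .
\end{equation}
\end{lem}

\begin{proof}
We have $\langle\eta,\gamma\rangle=1$ and $\langle\eta,\gamma'\rangle=0$, so $\eta$ traces $\partial K^\circ$ once. By \eqref{eq:gamma}, $\eta'=-J\gamma/\omega$, and both formulas follow. Lemma \ref{lem:convex} identifies the parameter.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dict}]
Since $\psi>0$ and $H_q\psi=0$, we have $E_0=0$. By \eqref{eq:eta}, the components of $\psi\eta$ are independent periodic solutions of $H_qu=u$, each with two zeros per period. So $(L,q)$ is admissible.

A linear map preserves \eqref{eq:gamma} and multiplies $\omega$ by a constant. If it reverses orientation, we also reverse $s$. The starting point of the parametrization is arbitrary. Hence the map is well defined on equivalence classes.

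The pair $(L,q)$ determines its ground state $\psi$ up to scale, and so determines $b$. Two bodies with the same pair thus have boundary curves solving the same linear equation \eqref{eq:gamma}. These curves differ by an invertible linear map, which proves injectivity.

Finally, let $(L,q)$ be admissible. Let $\psi>0$ be its ground state and put $\omega=\psi^2$, $b=\omega'/\omega$. Choose periodic solutions $u_1,u_2$ of $H_qu=u$ with Wronskian $1$. Then $\eta=(u_1,u_2)/\psi$ satisfies \eqref{eq:eta}. Its polar angle is strictly increasing and $u_1$ has exactly two zeros, so $\eta$ winds once. By Lemma \ref{lem:convex} it bounds a smooth body $M$, whose weight is $1/\omega$. By Lemma \ref{lem:polar}, $M^\circ$ has weight $\omega$, and its pair is $(L,q)$.
\end{proof}

The next proposition shows what the spectrum does determine.

\begin{prop}\label{prop:audible}
Two smooth planar bodies are isospectral if and only if they have the same $L$ and the same $D$. Moreover:
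\begin{itemize}
\item[(i)] $|K|\,|K^\circ|=-\frac14D'(0)$;
\item[(ii)] $K=-K$ if and only if all gaps of odd index are closed.
\end{itemize}
Thus the volume product and central symmetry are spectral invariants of smooth planar bodies.
\end{prop}

\begin{proof}
The spectrum is the zero set of $D-2$, with multiplicities. Its asymptotics give $L$. By Hadamard's theorem it gives $D-2$ up to a constant factor, which is fixed by the behaviour at $-\infty$.

For (i), write the eigenvalue equation as $f'=p/\omega$, $p'=-E\omega f$. This system has a monodromy matrix conjugate to that of $H_q$. To first order in $E$, its diagonal entries are
\[
1-E\iint_{0<t<s<L}\frac{\omega(t)}{\omega(s)}\,dt\,ds
\qquad\text{and}\qquad
1-E\iint_{0<t<s<L}\frac{\omega(s)}{\omega(t)}\,dt\,ds .
\]
Hence $D'(0)=-\int\omega\int\omega^{-1}$. Also $|K|=\frac12\int\omega$, and $|K^\circ|=\frac12\int\omega^{-1}$ by Lemma \ref{lem:polar}.

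For (ii), by (H2) it suffices to show that $K=-K$ exactly when $q$ has period $L/2$. If $K=-K$, then $\gamma(s+L/2)=-\gamma(s)$, so $q$ has that period. Conversely, if $q$ has period $L/2$, then so does its ground state, and hence so do $\omega$ and $b$. By \eqref{eq:gamma}, $\gamma(s+L/2)=T\gamma(s)$ for a linear map $T$ with $T^2=I$ and $\det T=1$. Since $\gamma$ is simple, $T\ne I$. Therefore $T=-I$.
\end{proof}

\section{Factorization and Darboux transformations of convex bodies}\label{sec:darboux}

Fix a smooth $K\in\cK^2$ and $\kappa>0$. Let $\phi>0$ solve $H_q\phi=-\kappa^2\phi$ with $\phi(s+L)=\rho\phi(s)$ and $\rho>1$. Define the periodic functions
\[
y=\phi'/\phi,\qquad v=y-\psi'/\psi,\qquad t=-v/\kappa^2 .
\]

\begin{thm}\label{thm:darboux}
The curve
\begin{equation}\label{eq:hatgamma}
\hat\gamma=\gamma+t\gamma'
\end{equation}
bounds a smooth body $K_\kappa\in\cK^2$ isospectral to $K$. Unless $q'''=6qq'+cq'$ for some constant $c$, the body $K_\kappa$ is inequivalent to $K$ for all sufficiently large $\kappa$.
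\end{thm}

We call $K_\kappa$ the \emph{Darboux transform} of $K$. The proof is divided into three lemmas.

\begin{lem}\label{lem:hatbody}
The function $v$ is positive. The curve $\hat\gamma$ bounds a smooth body, $s$ is its centro-affine arclength, and its weight is $\hat\omega=(1+\kappa^2)t^2\omega$.
\end{lem}

\begin{proof}
Put $f=\phi/\psi$, so that $v=f'/f$ and $(\omega f')'=\kappa^2\omega f>0$. Since $\rho>1$, we have $\omega f'\to0$ as $s\to-\infty$. Hence $f'>0$ and $v>0$.

The equation for $f$ reads $v'+v^2+bv=\kappa^2$, that is,
\begin{equation}\label{eq:riccati}
t'+bt+1=\kappa^2t^2 .
\end{equation}
From \eqref{eq:gamma} and \eqref{eq:riccati} we get
\[
\hat\gamma'=t\delta,\qquad\text{where}\quad \delta=\kappa^2t\gamma'-\gamma .
\]
Note that $\hat\gamma+\delta=(1+\kappa^2)t\gamma'$. Using the same two equations again,
\[
\delta'=\kappa^2t\,\delta-(1+\kappa^2)\gamma'
=\Bigl(\kappa^2t-\frac1t\Bigr)\delta-\frac{\hat\gamma}{t}
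=\Bigl(b+\frac{t'}t\Bigr)\delta-\frac{\hat\gamma}{t}.
\]
It follows that
\[
\hat\gamma''=\Bigl(b+\frac{2t'}t\Bigr)\hat\gamma'-\hat\gamma,\qquad
\det(\hat\gamma,\hat\gamma')=(1+\kappa^2)t^2\omega>0 .
\]
Moreover $\det(\gamma,\hat\gamma)=t\omega$ never vanishes, so $\hat\gamma$ and $\gamma$ have the same winding number. Lemma \ref{lem:convex} now applies.
\end{proof}

\begin{lem}\label{lem:factor}
The potential of $K_\kappa$ is $\hat q=q-2y'$, and $K_\kappa$ is isospectral to $K$.
\end{lem}

\begin{proof}
Let $A=d/ds-y$. Since $y'+y^2=q+\kappa^2$,
\[
H_q=A^*A-\kappa^2,\qquad H_{q-2y'}=AA^*-\kappa^2 .
\]
The kernels of $A$ and $A^*$ are spanned by $\phi$ and $1/\phi$, neither of which is periodic. So $A$ maps each periodic eigenspace of $H_q$ injectively into that of $H_{q-2y'}$ with the same eigenvalue, and $A^*$ does the reverse. The two operators are therefore isospectral.

In particular $H_{q-2y'}$ annihilates $A\psi=-v\psi$. By Lemma \ref{lem:hatbody} this function is a constant multiple of $\sqrt{\hat\omega}$. Hence $\hat q=q-2y'$.
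\end{proof}

\begin{lem}\label{lem:asym}
As $\kappa\to\infty$, uniformly in $s$,
\begin{equation}\label{eq:asym}
\hat q(s+\kappa^{-1})=q(s)-\frac{q'''(s)-6q(s)q'(s)}{12\kappa^3}+O(\kappa^{-4}).
\end{equation}
\end{lem}

\begin{proof}
Solve $Y'+Y^2=q+\kappa^2$ formally in powers of $\kappa^{-1}$ and truncate:
\[
Y=\kappa+\frac{q}{2\kappa}-\frac{q'}{4\kappa^2}+\frac{q''-q^2}{8\kappa^3}+\frac{y_4}{\kappa^4}.
\]
Here the smooth periodic function $y_4$ is chosen so that $R=Y'+Y^2-q-\kappa^2=O(\kappa^{-4})$. The function $Y+z$ is an exact solution if
\[
z'+2Yz=-R-z^2 .
\]
For large $\kappa$ we have $Y\ge\kappa/2$. Then $d/ds+2Y$ has an inverse of norm at most $1/\kappa$ on continuous periodic functions. The contraction principle gives a periodic solution $z=O(\kappa^{-5})$, and the equation gives $z'=O(\kappa^{-4})$.

Since $Y+z$ has positive mean, $\exp\int(Y+z)$ is a Floquet solution with multiplier greater than $1$. Thus $y=Y+z$, and
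\[
\hat q=q-\frac{q'}{\kappa}+\frac{q''}{2\kappa^2}-\frac{q'''-2qq'}{4\kappa^3}+O(\kappa^{-4}).
\]
Comparison with the Taylor expansion of $q(s-\kappa^{-1})$ gives \eqref{eq:asym}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:darboux}]
The first assertion is contained in Lemmas \ref{lem:hatbody} and \ref{lem:factor}.

Suppose that $K_{\kappa_j}$ is equivalent to $K$ for a sequence $\kappa_j\to\infty$. We may assume that $q$ is not constant, since constants satisfy the stated equation. By Theorem \ref{thm:dict}, $\hat q_j(s)=q(\pm s+c_j)$. Passing to a subsequence, the sign is fixed and $c_j\to c_\infty$.

Since $\hat q_j\to q$, we have $q(s)=q(\pm s+c_\infty)$. So for either sign, $\hat q_j$ is a translate of $q$ by an amount tending to zero. By \eqref{eq:asym} there are $e_j\to0$ with
\[
q(s+e_j)-q(s)=-\frac{q'''-6qq'}{12\kappa_j^3}+O(\kappa_j^{-4}).
\]
The left side is $e_j(q'(s)+o(1))$. Evaluating at a point where $q'\neq0$ shows that $\kappa_j^3e_j$ is bounded. Multiply by $\kappa_j^3$ and take a further subsequence. In the limit, $q'''-6qq'$ is a constant multiple of $q'$.
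\end{proof}

\begin{remark}
Polarity comes from the factorization at $\kappa=0$ with $\phi=\psi$. Exchanging the factors replaces $\omega$ by $1/\omega$, and both factors have one-dimensional periodic kernels. By Lemma \ref{lem:polar}, $K$ and $K^\circ$ are therefore isospectral in the plane. Theorem \ref{thm:class} shows that passing to the polar accounts for very little of the non-uniqueness.
\end{remark}

\section{Classification of isospectral planar bodies}\label{sec:class}

Let $g=g(K)\in\{0,1,2,\dots,\infty\}$ be the number of open gaps of $H_q$. By Proposition \ref{prop:audible} it depends only on the spectrum of $K$.

\begin{thm}\label{thm:class}
Let $K\in\cK^2$ be smooth.
\begin{itemize}
\item[(i)] If $g\le1$, every smooth body isospectral to $K$ is equivalent to $K$.
\item[(ii)] If $g\ge2$, let $k$ be the index of the first open gap. There is a continuous family $\{K_\theta\}_{\theta\in\T^{g-1}}$ of smooth bodies isospectral to $K$. The equivalence class of every smooth body isospectral to $K$ occurs in it at least once and at most $2k$ times.
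\item[(iii)] If $\partial K$ is not real analytic, then $g=\infty$.
\end{itemize}
\end{thm}

\begin{proof}
Admissibility is a condition on $D$, so every element of $\Iso(q)$ is admissible. By Theorem \ref{thm:dict} and Proposition \ref{prop:audible}, the classes isospectral to $K$ are the orbits in $\Iso(q)$ of the substitutions $s\mapsto\pm s+c$. If $g=0$, then $\Iso(q)$ is a point by (H1).

Let $g\ge1$, and put
\[
S=\{p\in\Iso(q):\mu_k(p)=E_k^-\}.
\]
The defining condition selects one point on the $k$-th circle in (H1). So $S$ is homeomorphic to $\T^{g-1}$, and is a point when $g=1$.

For $p\in\Iso(q)$, let $u_p$ be the periodic or antiperiodic eigenfunction for $E_k^-$. It is unique up to scale, because the gap is open. We claim that $p\in S$ if and only if $u_p(0)=0$. If $u_p(0)=0$, then $E_k^-$ is a Dirichlet eigenvalue, and it must be $\mu_k$. Conversely, a Dirichlet eigenfunction is a Floquet solution. At $E_k^-$ its multiplier is $(-1)^k$, so it is a multiple of $u_p$.

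It follows that $p(\pm s+c)$ lies in $S$ exactly when $u_p(c)=0$. This happens for exactly $k$ values of $c$ modulo $L$. Each orbit therefore meets $S$ in at least one and at most $2k$ points. This proves (i).

For (ii), assign to $p\in S$ the solution of \eqref{eq:gamma} with $\gamma(0)=(1,0)$ and $\gamma'(0)=(0,1)$, where $b=2\psi_p'/\psi_p$ and $\psi_p$ is the ground state of $H_p$. By Theorem \ref{thm:dict} this curve bounds a smooth body with potential $p$. The ground state is simple, so the curve depends continuously on $p$ in the $C^\infty$ topology.

For (iii), suppose that $g<\infty$. Then $q$ is analytic by (H3). Hence so are $\psi$, $b$ and the regular curve $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Theorem \ref{thm:darboux} gives (i)$\Rightarrow$(ii) and (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) is (H4), and (iv)$\Rightarrow$(i) is Theorem \ref{thm:class}(i).
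\end{proof}

\begin{example}
Any smooth potential whose second gap is closed becomes admissible after adding a constant and rescaling $s$. If $q$ has period $L/k$, only the gaps with index divisible by $k$ can be open.

Constant potentials give the centred ellipses. The real regular Lam\'e potentials $2\wp$ have only their first gap open \cite{Ince}. Taken with least period $L/k$, for any $k\ne2$, they give further bodies that are determined by their spectrum.

The Lam\'e potentials $6\wp$ have exactly two open gaps \cite{Ince}. Taken with least period $L/4$, they give one-parameter isospectral families of origin-symmetric bodies with real analytic boundary.
\end{example}

\section{Isospectral bodies in higher dimensions}\label{sec:high}

Let $n\ge3$. For a smooth $K\in\cK^2$ define
\[
\widetilde K=\{(x,y)\in\R^2\times\R^{n-2}:\ \|x\|_K^2+|y|^2\le1\}.
\]
Then $F_{\widetilde K}(x,y)=F_K(x)+\frac12|y|^2$, so $\widetilde K\in\cK^n$. Its boundary is smooth away from the subspace $N=\{x=0\}$.

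\begin{prop}\label{prop:lift}
If $K_1$ and $K_2$ are isospectral, then so are $\widetilde K_1$ and $\widetilde K_2$.
\end{prop}

\begin{proof}
Let $\Sigma=\{(r,y)\in S^{n-2}:r>0\}$ be the open hemisphere, with its round metric $g_\Sigma$ and measure $d\sigma$. The map $((r,y),p)\mapsto(rp,y)$ identifies $\Sigma\times\partial K$ with $\partial\widetilde K\setminus N$. By \eqref{eq:cone},
\[
\nabla^2F_{\widetilde K}=dr^2+|dy|^2+r^2g_K,\qquad dx\,dy=r\,dr\,dy\,d\mu_K .
\]
Therefore $g_{\widetilde K}=g_\Sigma+r^2g_K$ and $d\mu_{\widetilde K}=r\,d\sigma\,d\mu_K$.

The set $N\cap S^{n-1}$ has codimension two in $S^{n-1}$, and so has zero capacity. Hence $C_c^\infty(\Sigma\times\partial K)$ is a core for $\cE_{\widetilde K}$. Let $f_j$ be an orthonormal basis of $L^2(\mu_K)$ with $-\Delta_Kf_j=\lambda_jf_j$. The expansion in the $f_j$ of a function in this core converges in the form norm. So the finite sums $f=\sum_ja_jf_j$ with $a_j\in C_c^\infty(\Sigma)$ also form a core. For these, \eqref{eq:form} gives
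\[
\|f\|^2=\sum_j\int_\Sigma a_j^2\,r\,d\sigma,\qquad
\cE_{\widetilde K}(f)=\sum_j\int_\Sigma\Bigl(|\nabla a_j|^2+\frac{\lambda_j}{r^2}\,a_j^2\Bigr)r\,d\sigma .
\]
Thus $-\Delta_{\widetilde K}$ is unitarily equivalent to a direct sum of operators on $L^2(\Sigma,r\,d\sigma)$, the $j$-th of which depends on $K$ only through $\lambda_j$.
\end{proof}

\begin{prop}\label{prop:ineq}
Suppose that neither $K_1$ nor $K_2$ is a centred ellipse. If $\widetilde K_1$ and $\widetilde K_2$ are equivalent, then so are $K_1$ and $K_2$.
\end{prop}

\begin{proof}
A $2$-homogeneous function that is $C^2$ near the origin is a quadratic form. So $F_{K_i}$ is not $C^2$ near $0$, and $F_{\widetilde K_i}$ fails to be locally $C^2$ precisely on $N$. A linear map taking $\widetilde K_1$ to $\widetilde K_2$ must therefore preserve $N$. It induces an isomorphism of $\R^n/N=\R^2$. This carries the projection of $\widetilde K_1$, which is $K_1$, to that of $\widetilde K_2$, which is $K_2$.
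\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose a smooth origin-symmetric $K\in\cK^2$ whose boundary is not analytic. For instance, perturb the disc slightly on two small antipodal arcs. Theorem \ref{thm:class} provides a family $K_\theta$, $\theta\in\T^\infty$, in which each class occurs finitely often. By Proposition \ref{prop:audible}, all $K_\theta$ are origin-symmetric and have the same volume product. This proves the theorem for $n=2$.

For $n\ge3$ take the bodies $\widetilde K_\theta$. They are origin-symmetric, and they are isospectral by Proposition \ref{prop:lift}. No $K_\theta$ is a centred ellipse, since $g(K_\theta)=\infty$. By Proposition \ref{prop:ineq}, each class again occurs finitely often.

Finally, $|\widetilde K|=c_n|K|$ with $c_n=\int_{|y|\le1}(1-|y|^2)\,dy$. Taking the Legendre transform of $F_{\widetilde K}$ gives $(\widetilde K)^\circ=\widetilde{K^\circ}$. The volume product of $\widetilde K_\theta$ is therefore $c_n^2|K_\theta|\,|K_\theta^\circ|$, which does not depend on $\theta$.
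\end{proof}

\section{Summary and outlook}

The Hilbert--Brunn--Minkowski spectrum is not a complete linear invariant in any dimension $n\ge2$, even among origin-symmetric uniformly convex bodies. For smooth planar bodies the picture is complete. The spectrum determines the volume product, detects central symmetry, and fixes the number $g$ of open gaps. It determines the body when $g\le1$, and leaves $g-1$ continuous parameters free otherwise.

For $n\ge3$ our result falls short of the smooth category. The bodies $\widetilde K_\theta$ have curvature bounded above and below, but their boundaries are not $C^2$ along a set of codimension two. This cannot be avoided in the construction, since $\widetilde K$ is $C^2$ only when $K$ is a centred ellipse. We do not know whether inequivalent smooth isospectral bodies exist for $n\ge3$. Nor do we know whether the volume product remains a spectral invariant there.

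\end{document}
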